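\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\ep}{\hfill$\Box$\medskip}
\newcommand{\pal}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\uu}{\mathcal U}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\hbar}
\newcommand{\vt}{\vartheta}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE Non-Semisimple Frobenius Manifolds\\[2mm] And Virasoro Constraints}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For an arbitrary Frobenius manifold we decide whether the genus one Virasoro constraints are compatible with Getzler's equation. Near a generic point we construct a solution of Getzler's equation that satisfies the constraints up to one constant for each eigenvalue of multiplication by the Euler vector field. The constants can be removed if and only if the Hilbert functions of certain local factors of the Frobenius algebra obey an identity of Libgober--Wood type. On a class of Frobenius manifolds strictly containing the semisimple ones, the same identity is necessary and sufficient in all genera.
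\end{abstract}

\section{Introduction}

The partition function $Z=\exp\sum_{g\ge0}\epsilon^{2g-2}\mathcal F_g(T)$ of a 2D topological field theory coupled to gravity is expected to be annihilated by half of a Virasoro algebra. For quantum cohomology this is the conjecture of Eguchi, Hori and Xiong \cite{EHX} and of S.~Katz. Dubrovin and Zhang \cite{DZ2} constructed the Virasoro operators $L_m$, $m\ge-1$, for any Frobenius manifold $M$. Writing
$$
L_mZ=\Big(\sum_{g\ge0}\mathcal A_{m,g}\,\epsilon^{2g-2}\Big)Z,
$$
they proved that $\mathcal A_{m,0}=0$ for every $M$, and that $\mathcal A_{m,1}=0$ when $M$ is semisimple. In this paper we find the exact condition that replaces semisimplicity.

Denote by $C_v$ the operator of multiplication by a tangent vector $v$. The topological recursion relation \cite{DW} gives the genus one free energy the form
\begin{equation}\label{F1}
\mathcal F_1(T)=\Big[G(t)+\frac1{24}\log\det C_{t_X}\Big]_{t=t^{(0)}(T)},
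\end{equation}
where $t^{(0)}(T)$ is the topological solution of the genus zero hierarchy. The function $G$ has to satisfy the differential equation coming from Getzler's relation on $\overline{\mathcal M}_{1,4}$ \cite{Ge1}, see (\ref{Getz}) below. Any local solution of this equation that is constant along the unity $e$ will be called a {\it $G$-function}. In the semisimple case the $G$-function used in \cite{DZ2} is $\log(\tau/J^{1/24})$, where $\tau$ is the isomonodromic tau-function and $J$ is the Jacobian between flat and canonical coordinates \cite{DZ1}.

The semisimple theory has since been extended to all genera \cite{DZ3,Gi1,Te}. Without semisimplicity, the main results concern Gromov--Witten theory and use the geometry of the target. Curves were treated in \cite{OP} and Fano complete intersections, in genus one and for ambient insertions, in \cite{GZZ}. A proof for all smooth projective varieties has been announced in \cite{LiW}. On the axiomatic side, X.~Liu \cite{L1} reduced the genus one constraints to equations for $G$ along the powers of the Euler vector field, and proved them under a nondegeneracy assumption together with a conjectural genus zero identity; see also \cite{Ge2,L3,GZ}. These works do not tell which Frobenius manifolds have a $G$-function satisfying the constraints.

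The answer depends only on the multiplication and on the Euler vector field $E$. Near a generic point, let $u$ be an eigenvalue of $\uu=C_E$, of multiplicity $n_u$. Then $\m_u=\ker du$ is a maximal ideal of the algebra $T_tM$. Put
$$
h_k(u)=\dim\m_u^k/\m_u^{k+1},\qquad d_u=\max\{k:\ h_k(u)\ne0\}.
$$
We call the eigenvalue $u$ {\it conical} if $E-ue\in\m_u^2$ identically. Analytic continuation only permutes the eigenvalues, so these data are invariants of a connected $M$.

\medskip
\noindent{\bf Main Theorem}\quad{\it Let $M$ be an arbitrary connected Frobenius manifold. There is a dense open subset $M^0\subset M$ such that, near every point of $M^0$, the following statements hold.

1. There are an explicit $G$-function $G_0$ and constants $\gamma_u$, one for each eigenvalue, such that
\begin{equation}\label{anom}
\pal_{E^k}G_0=\GG_k+k\sum_u\gamma_u\,u^{k-1},\qquad k\ge0.
\end{equation}
Here $\GG_k$, given by (\ref{Gk}), is the value required by the Virasoro constraints.

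2. A $G$-function with $\mathcal A_{m,1}=0$ for all $m\ge-1$ exists if and only if
\begin{equation}\label{LW}
\sum_k h_k(u)\Big(k-\frac{d_u}2\Big)^2=\frac{n_u\,d_u}{12}\qquad\text{for every conical eigenvalue }u.
\end{equation}

3. If all the eigenvalues are conical, then (\ref{LW}) is necessary and sufficient for $M$ to be the genus zero part of a cohomological field theory satisfying the Virasoro constraints in all genera.}

\medskip
A simple eigenvalue is conical with $d_u=0$, and (\ref{LW}) is then trivial. So part 2 contains the genus one theorem of \cite{DZ2}. It imposes no condition on the nonconical eigenvalues. Condition (\ref{LW}) can fail even when Getzler's equation and the Virasoro constraints are each solvable separately (Example 6.1). It has the shape of the Libgober--Wood identity \cite{LW} with $c_1=0$, and of the equality for the variance of a spectrum that Hertling \cite{He} derived from the semisimple $G$-function. We do not obtain a criterion in all genera for arbitrary $M$. Example 6.2 shows that the hypothesis of part 3 cannot simply be dropped.

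In Sect.~2 we put the genus one equations in a convenient form. In Sect.~3 we construct $G_0$ from the formal solutions of the deformed flat connection at its irregular singularity, with no assumption on their type. Parts 2 and 3 are proved in Sect.~4 and Sect.~5.

\section{The genus one equations}

Let $M$ be a complex analytic Frobenius manifold of dimension $n$ and charge $d$, with metric $\langle\ ,\ \rangle$ and Levi-Civita connection $\nabla$. The operator $\mu=\frac{2-d}2-\nabla E$ is antisymmetric, and $\mu e=-\frac d2e$. We follow the conventions of \cite{DZ2} for the operators $L_m$. Covariant derivatives of a function $f$ are denoted by $f''$, $f'''$. We work locally and discard nowhere dense closed subsets whenever needed; the remaining points form $M^0$.

Split $TM$ into local algebras. Let $A$ be one of them and $u$ the eigenvalue of $\uu$ on $A$. Taking the trace over $A$ of the identity $\nabla_v\uu=C_v+[C_v,\mu]$, we get $\dim A\cdot\pal_vu=\tr C_v|_A$. Thus $du$ is the character of $A$:
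$$
du(e)=1,\qquad du(a\cdot b)=du(a)\,du(b),\qquad du(E)=u.
$$
In particular, different factors have different eigenvalues, and we write $A=A_u$. The splitting $TM=\bigoplus A_u$ comes from a decomposition $M=\prod M_u$ compatible with the multiplication \cite[Theorem 2.11]{He}.

We will use the following known form of the constraints; see \cite[Theorem 4.4]{L1}, \cite[Sect.~5]{Ge2} and \cite[Theorems 1 and 2]{GZ}. It is a consequence of (\ref{F1}) and of genus zero identities, and does not require semisimplicity.

\begin{prop}\label{red}
For $k\ge0$, the constraint $\mathcal A_{k-1,1}=0$ for the function (\ref{F1}) is equivalent to $\pal_{E^k}G=\GG_k$, where
\begin{equation}\label{Gk}
\GG_k=-\sum_{i+j=k-1}\Big(\frac14\tr(\mu\,\uu^i\mu\,\uu^j)+\frac1{24}H(\uu^i\mu E^j)\Big),\qquad H(v)=\tr C_v.
\end{equation}
\end{prop}

To write Getzler's equation, take a curve $t(s_1)$ in $M$. Extend it, by the Cauchy--Kovalevskaya theorem, to a solution $t(s_1,s_2)$ of
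\begin{equation}\label{flow}
\pal_2t=a\cdot a,\qquad a:=\pal_1t.
\end{equation}
For a 1-form $\omega$ put
\begin{equation}\label{D}
\DD\omega\,(a)=\big[3\,\pal_2\,\omega(a^2)-4\,\pal_1\,\omega(a^3)\big]_{s=0}.
\end{equation}
The acceleration $x=\pal_1a$ contributes $12\,\omega(a^2\cdot x)$ to each of the two terms, and these contributions cancel. So $\DD\omega(a)$ depends only on the vector $a$, and the definition of $\DD$ involves only the multiplication. Extend $a$ to a flat vector field and put $C'=\nabla_aC_a$, $b=C'a$. Choosing a straight line for the curve, we find
\begin{equation}\label{Dflat}
\DD dG\,(a)=3G''(a^2,a^2)-4G''(a,a^3)+dG(2\,a\cdot b-C'a^2).
\end{equation}
Therefore Getzler's equation, in the form given in \cite[Sect.~6]{DZ1}, reads
\begin{equation}\label{Getz}
\DD dG\,(a)+\frac16(\nabla_aH)(b)+\frac1{24}H(\nabla_ab)-\frac14\tr C'^2=0\qquad\text{for all }a.
\end{equation}
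If $\pal_eG=0$, then (\ref{Dflat}) does not change when a constant multiple of $e$ is added to $a$. Indeed, its second order part is the value of $G''$ on $\frac12(a\otimes e-e\otimes a)^4$, and $C'e=0$.

\begin{lemma}\label{char}
Let $f$ be a function with values in a commutative algebra such that $\pal_{a\cdot b}f=\pal_af\,\pal_bf$ for all vectors $a,b$. Then $\DD df=0$.
\end{lemma}
\pf Put $y=\pal_1f$. Then $\pal_2y=\pal_1(y^2)$, and so $3\,\pal_2(y^2)=12y^2\pal_1y=4\,\pal_1(y^3)$.\ep

\begin{lemma}\label{noncon}
If $u$ is not conical, there is a function $\Gamma_u$ with $\DD d\Gamma_u=0$ and $\pal_{E^k}\Gamma_u=k\,u^{k-1}$ for all $k\ge0$.
\end{lemma}
\pf The distribution $\m=\ker du$ is involutive. Hence, for $x,a,b\in\m$, the vector
$$
Lie_x(\cdot)(a,b)=[x,a\cdot b]-[x,a]\cdot b-a\cdot[x,b]
$$
lies in $\m$. The identity $Lie_{x\cdot y}(\cdot)=x\cdot Lie_y(\cdot)+y\cdot Lie_x(\cdot)$ of \cite{HM} now shows that $[x\cdot y,a\cdot b]\in\m^2$ for $x,y,a,b\in\m$. So $\m^2$ is involutive.

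The fields $e$ and $E$ preserve $\m$ and $\m^2$, and they descend to the space of leaves of $\m^2$. There they are generically independent, by the hypothesis, and $[e,E]=e$. So there is a function $\Gamma_u$, constant along $\m^2$, with $\pal_e\Gamma_u=0$ and $\pal_E\Gamma_u=1$. Then $f=u+\ve\Gamma_u$, with $\ve^2=0$, satisfies the assumption of Lemma \ref{char}. Both claims follow.\ep

\section{From the deformed flat connection to the $G$-function}

Let $\h$ be the inverse of the deformation parameter of \cite{DZ2}, and let $\vt=\h\,\pal/\pal\h$. In a product, $\vt$ acts only on the factor next to it. The deformed flat connection is
$$
\tn_v=\nabla_v+\h^{-1}C_v,\qquad \tn_\vt=\vt+\mu-\h^{-1}\uu.
$$
Thus $\tn_E+\tn_\vt=\nabla_E+\vt+\mu$. Term by term block diagonalization splits the lattice $W=TM[[\h]]$ into summands $W_u$, invariant under $\h\tn$, with $W_u/\h W_u=A_u$.

We use the Levelt--Turrittin theorem with parameters \cite{Ma,An}. It says that, at generic points of a smooth polar divisor and after a ramification, a flat meromorphic connection is formally a direct sum of regular singular connections twisted by exponentials. In our case this gives an integer $r$ and a matrix $Y\in GL_n(\OO((\h^{1/r})))$ whose columns form a frame in which
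\begin{equation}\label{HLT}
\tn=d+d\Phi+\Lambda\frac{d\h}{\h},\qquad \Phi=\diag(\varphi_i),\quad\varphi_i\in\h^{-1/r}\OO[\h^{-1/r}].
\end{equation}
Here $\Lambda$ is a constant upper triangular Jordan matrix commuting with $\Phi$. We choose this frame, and all further frames built from it, separately in each summand of $W$.

A series in $\OO[[\h^{1/r}]]$, or a matrix of such series, will be called {\it regular}. A congruence modulo $\h^j$ means that the difference is $\h^j$ times a regular series.

The first step is a version of the Madelung transformation, which separates a wave function into phase and amplitude.

\begin{lemma}\label{Mad}
Consider a Jordan block of $\Lambda$ with eigenvalue $\Lambda_0$ and exponent $\varphi$. There are regular series $f$, $\rho$ and constants $\lambda$, $\kappa$ such that $f/\h-\varphi$ is regular, $\pal_ef=1$, $\pal_e\rho=0$, and
\begin{gather}
\pal_{a\cdot b}f\equiv\pal_af\,\pal_bf\pmod{\h^2},\label{M1}\\
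\pal_{a\cdot b}\,\rho=f''(a,b)+\pal_af\,\pal_b\rho+\pal_bf\,\pal_a\rho,\label{M2}\\
(\pal_E+\vt)(f/\h)=\lambda-\Lambda_0,\qquad(\pal_E+\vt)\rho=\kappa-d/2.\label{M3}
\end{gather}
\end{lemma}
\pf Let $\ell$ be the last row of $Y^{-1}$ and $s$ the first column of $Y$ belonging to the block. Put $J^+=\exp(\varphi)\,\ell(e)$ and $J^-=\exp(-\varphi)\langle e,s\rangle$. By (\ref{HLT}),
$$
\h\,\pal_vJ^+=\exp(\varphi)\,\ell(v),\qquad \h\,\pal_vJ^-=-\exp(-\varphi)\langle v,s\rangle.
$$
Hence $J^\pm\ne0$, $\h\,\pal_eJ^\pm=\pm J^\pm$, and, differentiating again,
\begin{equation}\label{Jeq}
\pm\h\,(J^\pm)''(a,b)=\pal_{a\cdot b}J^\pm.
\end{equation}
Since $(\tn_E+\tn_\vt)e=-\frac d2e$, we also have $(\pal_E+\vt)J^\pm=(\mp\Lambda_0-\frac d2)J^\pm$.

Let $\nu_+$ and $\nu_-$ be the orders in $\h$ of $\ell(e)$ and $\langle e,s\rangle$. Where the leading coefficients do not vanish, we can write
$$
J^\pm=\h^{\nu_\pm}\exp(\rho\pm f/\h)
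$$
with $\rho$ and $f/\h-\varphi$ regular. Then $\pal_ef=1$, $\pal_e\rho=0$, and (\ref{M3}) holds with
\begin{equation}\label{lk}
\lambda=\tfrac12(\nu_--\nu_+),\qquad\kappa=-\tfrac12(\nu_++\nu_-).
\end{equation}
Divide the two equations (\ref{Jeq}) by $J^\pm$. Their sum gives (\ref{M2}), and their difference gives
$$
\pal_{a\cdot b}f=\pal_af\,\pal_bf+\h^2\big(\rho''(a,b)+\pal_a\rho\,\pal_b\rho\big).
$$
This proves (\ref{M1}). It also shows that $df$ has no pole, since the pole on the right would have twice the order of the pole on the left. By (\ref{M3}), the coefficient $c$ of $\h^j$ in $f$ satisfies $(1-j)c=\pal_Ec$ for $j\ne1$. So $f$ is regular.\ep

For $i=1,\dots,n$ let $f_i,\rho_i,\lambda_i,\kappa_i$ be the data of the block containing $i$. Denote by $u_i$ and $\rho_i^0$ the constant terms of $f_i$ and $\rho_i$. Factorize
\begin{equation}\label{Bruhat}
Y\,\diag\big(\exp(f_i/\h-\varphi_i)\big)=p_1\,p_2\,p_3,\qquad p_2=\h^K.
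\end{equation}
Here $K=\diag(K_i)$ is constant, $p_1$ and $p_3$ are regular with regular inverses, and the constant term of $p_3$ is upper unitriangular. This is the Bruhat decomposition. It is obtained by Gaussian elimination, taking as the pivot an entry of lowest order in the leftmost column that contains one. We get four frames: the flat one, and those given by $p_1$, $p_1p_2$ and $p_1p_2p_3$. We number them $0,1,2,3$.

In any frame write $\h\tn_v=\h\pal_v+X_v$ and $\h\tn_\vt=\h\vt-B$. A change of frame $p$ acts by
\begin{equation}\label{gauge}
X_v\mapsto p^{-1}X_vp+\h\,p^{-1}\pal_vp,\qquad B\mapsto p^{-1}Bp-\h\,p^{-1}\vt p.
\end{equation}
Call a frame {\it admissible} if the matrices $X_v$ are regular and
\begin{equation}\label{adm}
X_e\equiv1,\qquad X_{a\cdot b}\equiv X_aX_b,\qquad B\equiv X_E\pmod\h.
\end{equation}
A regular change of frame with regular inverse preserves this property.

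In frame 0 we have $X_v=C_v$ and $B=\uu-\h\mu$. In frame 3 we have $X_v=\diag(\pal_vf_i)$, and $(X_E-B)/\h$ is constant and upper triangular with diagonal entries $\lambda_i$. So all four frames are admissible. Let $\n$ be the set of regular matrices with strictly upper triangular constant term. Applying (\ref{gauge}) to $p_3^{-1}$ and using (\ref{M1}), we get more:

\smallskip
\noindent$(*)$ {\it In frame 2 the first two congruences (\ref{adm}) hold modulo $\h\n$. The constant terms of $X_v$, $B$ and $(X_E-B)/\h$ are upper triangular, with diagonal entries $\pal_vu_i$, $u_i$ and $\lambda_i$ respectively.}

\smallskip
\noindent The matrices $X_v$ in frames 1 and 2 are conjugate. Comparing the constant terms of their characteristic polynomials, we see that $u_i=u$ for the indices $i$ belonging to $W_u$. In particular $H=\sum_idu_i$.

Denote by $\tr_jZ$ the coefficient of $\h^j$ in $\tr Z$; the same notation is used for scalar series. We have $\tr_j\vt Z=j\tr_jZ$. If $Z_1$ and $Z_2$ are regular, then $\vt Z_1$ has no constant term, so
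\begin{equation}\label{drop}
\tr_1(\vt Z_1\,Z_2)\ \text{ depends only on }Z_2\text{ modulo }\h.
\end{equation}
Along a solution of (\ref{flow}) write $X=X_a$ and $X_{a^2}=X^2+\h P$, and denote $\pal_1$ by a prime. To an admissible frame we attach
\begin{gather*}
\Xi(v,w)=\tr_2\big((\vt X_v-X_v)X_w\big),\qquad I_k=\frac{\tr_2B^{k+1}}{k+1},\\
S=3\tr_1(\vt P\,X^2)+\tr_1\big(\vt X\,[X,X']\big)+\tfrac12\tr_2X^4+\tfrac12\tr_0X'^2.
\end{gather*}
To a change of frame $p$ we attach the 1-form
$$
\beta_p(v)=\tr_1(p^{-1}\vt p\;X_v),
$$
with $X_v$ taken in the new frame. Residues of this kind define the isomonodromic tau-functions of \cite{JMU}; see also \cite{Be}.

\begin{lemma}\label{main}
Let $p$ be one of $p_1,p_2,p_3$, and let $\Delta$ denote the value of a quantity after this change of frame minus its value before. Then
$$
d\beta_p=\Delta\Xi,\qquad\DD\beta_p=\Delta S,\qquad\beta_p(E^k)=-\Delta I_k,
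$$
except that for $p=p_2$ the last formula has the additional term $k\sum_i(K_i\lambda_i-\frac12K_i^2)u_i^{k-1}$ on the right.
\end{lemma}
\pf Flatness gives $\pal_2X=(X^2)'+[X,P]+\h P'$, and therefore
\begin{equation}\label{cons}
3\,\pal_2(X^2)-4(X^3)'=3[X^2,P]-[X,[X,X']]+3\h(XP'+P'X).
\end{equation}

{\it The factors $p_1$ and $p_3$.} Join $p$ to the identity by a path of invertible regular matrices. It suffices to check the formulae for an infinitesimal change $\delta p=p\,\xi$ with regular $\xi$. We have
\begin{gather*}
\delta X_v=[X_v,\xi]+\h\,\pal_v\xi,\qquad\delta B=[B,\xi]-\h\,\vt\xi,\\
\delta P=[P,\xi]+\pal_2\xi-X\xi'-\xi'X,
\end{gather*}
and, by (\ref{drop}), $\delta\beta(v)=\tr_1(\vt\xi\,X_v)$.

By (\ref{adm}) and (\ref{drop}), $\delta\beta(E^k)=\tr_1(\vt\xi\,B^k)=-\delta I_k$. For coordinate fields $v,w$, flatness shows that both $d\,\delta\beta(v,w)$ and $\delta\Xi(v,w)$ are equal to
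$$
\tr_1(\vt\pal_v\xi\;X_w-\vt\pal_w\xi\;X_v)-\tr_2\big(\vt\xi\,[X_v,X_w]\big).
$$
It remains to compute $\DD\delta\beta$. We have $\delta\beta(a^k)=\tr_1(\vt\xi\,X^k)$, so (\ref{cons}) gives
$$
\DD\delta\beta=\tr_1\Big(3\,\vt\pal_2\xi\;X^2-4\,\vt\xi'X^3+\vt\xi\,\big(3[X^2,P]-[X,[X,X']]\big)\Big).
$$
Express $\pal_2\xi$ through $\delta P$. The terms containing $P$ combine into a variation:
\begin{align*}
\DD\delta\beta={}&3\,\delta\tr_1(\vt P\,X^2)\\
&+\tr_1\Big(2\,\vt\xi'X^3+3\,\vt X\,(X^2\xi'+\xi'X^2)-\vt\xi\,[X,[X,X']]\Big).
\end{align*}
On the other hand,
$$
\delta\tr_1\big(\vt X[X,X']\big)=\tr_1\Big(\vt X\,[X,[X,\xi']]-\vt\xi\,[X,[X,X']]\Big)+\tr_0\big(\xi'[X,X']\big).
$$
After the variations of the first two terms of $S$ are subtracted from $\DD\delta\beta$, there remains
$$
2\tr_1\vt(\xi'X^3)-\tr_0\big(\xi'[X,X']\big)=\tfrac12\,\delta\tr_2X^4+\tfrac12\,\delta\tr_0X'^2.
$$
Thus $\DD\delta\beta=\delta S$.

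{\it The factor $p_2$.} Here $\beta(v)=\tr_1(KX_v)$; all matrices below are taken in frame 2. Conjugation of a matrix $Z$ by $\h^K$ adds $[Z,K]$ to $\vt Z$. Hence
$$
\Delta\Xi(v,w)=-\tr_2\big(K[X_v,X_w]\big),\qquad\Delta S=\tr_1\Big(K\big(3[X^2,P]-[X,[X,X']]\big)\Big).
$$
The first expression is $d\beta(v,w)$, by flatness. By $(*)$ we have $P\in\n$ and $\beta(a^k)=\tr_1(KX^k)$. So the second expression is $\DD\beta$, by (\ref{cons}). Finally, the matrix $B$ of frame 1 is conjugate to $B+\h K$, and $(*)$ gives
\begin{align*}
-\Delta I_k&=\tr_1(KB^k)+\frac k2\sum_iK_i^2u_i^{k-1},\\
\beta(E^k)=\tr_1(KX_E^k)&=\tr_1(KB^k)+k\sum_iK_i\lambda_iu_i^{k-1}.
\end{align*}
The last formula of the lemma follows.\ep

Put $F_i=\pal_Ef_i$ and
$$
\beta=\beta_{p_1}+\beta_{p_2}+\beta_{p_3},\qquad
\alpha=\sum_i\Big(\lambda_i\tr_1df_i-\frac12\tr_2(\vt F_i\,df_i)\Big).
$$

\begin{prop}\label{G0}
The 1-form
\begin{equation}\label{dG0}
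dG_0=\frac12(\alpha-\beta)-\frac1{24}\sum_id\rho_i^0
\end{equation}
is closed. Its primitive is a $G$-function satisfying (\ref{anom}) with
\begin{equation}\label{gam}
\gamma_u=\sum_{i:\,u_i=u}\Big(\frac{(\lambda_i-K_i)^2}4-\frac{\kappa_i}{24}\Big).
\end{equation}
\end{prop}
\pf Superscripts in parentheses will indicate the frame. Let $\pi=\frac12\vt(\vt-1)$. By (\ref{M3}), $F_i=f_i-\vt f_i+\text{const}\cdot\h$. So $\alpha$ differs from $\sum_i\tr_2(\pi f_i\,df_i)$ by a constant linear combination of the forms $\tr_1df_i$. These forms are closed. They are also killed by $\DD$, because $\DD df_i\equiv0$ modulo $\h^2$ by (\ref{M1}) and Lemma \ref{char}.

{\it Closedness.} The operator adjoint to $\vt$ with respect to $\tr_2$ is $2-\vt$. Hence $\pi$ minus its adjoint is $\vt-1$, and $d\alpha=\Xi^{(3)}$. Since $\Xi^{(0)}=0$, Lemma \ref{main} gives $d\alpha=d\beta$.

{\it Getzler's equation.} We compute $\DD\alpha$ in frame 3, where all the matrices $X_v$ commute and $P\equiv0$ modulo $\h$. The operator $\pi$ kills constant terms and fixes $\h^2$. Therefore
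$$
\DD\alpha=\tr_2\big(3\,\pi X_{a^2}\,X_{a^2}-4\,\pi X\,X^3\big)
=3\tr_1(\vt P\,X^2)+\tr_2\big(3\,\pi(X^2)X^2-4\,\pi X\,X^3\big).
$$
The Leibniz rule gives $3\,\pi(X^2)X^2-4\,\pi X\,X^3=\frac12\pi(X^4)$. Take a straight line as the initial curve in (\ref{flow}). Then $\DD\alpha=S^{(3)}-\frac12\sum u_i''(a,a)^2$ and $S^{(0)}=\frac12\tr C'^2$. By Lemma \ref{main},
\begin{equation}\label{tau}
\tfrac12\DD(\alpha-\beta)=\tfrac14\tr C'^2-\tfrac14\sum_iu_i''(a,a)^2.
\end{equation}
We claim that for each $i$, with $u=u_i$, $\rho^0=\rho_i^0$ and $b=C'a$,
\begin{equation}\label{J}
\DD d\rho^0\,(a)=4u''(a,b)+du(\nabla_ab)-6u''(a,a)^2.
\end{equation}
Neither side changes when a multiple of $e$ is added to $a$. So we may assume that $y=du(a)$ vanishes at $s=0$. Then $\pal_2y=\pal_1(y^2)$ vanishes there too. The constant term of (\ref{M2}) gives
$$
d\rho^0(a^2)=u''(a,a)+2y\,d\rho^0(a),\qquad d\rho^0(a^3)=u''(a,a^2)+y\,d\rho^0(a^2)+y^2d\rho^0(a).
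$$
Substituting in (\ref{D}) we obtain
$$
\DD d\rho^0\,(a)=-u'''(a,a,a^2)+2u''(a,b)-4u''(a,a)^2.
$$
The second derivative of $du(a^2)=y^2$ along the line reads
$$
u'''(a,a,a^2)+2u''(a,b)+du(\nabla_ab)=2u''(a,a)^2.
$$
These two formulae give (\ref{J}). Since $H=\sum du_i$, equations (\ref{tau}) and (\ref{J}) imply (\ref{Getz}) for $G_0$.

{\it The powers of $E$.} From the explicit form of $B$ in frames 0 and 3,
\begin{align*}
I_k^{(0)}&=\frac12\sum_{j+l=k-1}\tr(\mu\,\uu^j\mu\,\uu^l),\\
I_k^{(3)}&=\sum_i\Big(\frac{\tr_2F_i^{k+1}}{k+1}-\lambda_i\tr_1F_i^k+\frac k2\lambda_i^2u_i^{k-1}\Big).
\end{align*}
By (\ref{M1}), $df_i(E^k)\equiv F_i^k$ modulo $\h^2$. So the first two terms of $I_k^{(3)}$ add up to $-\alpha(E^k)$. Lemma \ref{main} gives
\begin{equation}\label{Etau}
\tfrac12(\alpha-\beta)(E^k)=-\frac14\sum_{j+l=k-1}\tr(\mu\,\uu^j\mu\,\uu^l)+\frac k4\sum_i(\lambda_i-K_i)^2u_i^{k-1}.
\end{equation}
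Differentiating $du(E)=u$ we get $u''(E,v)=du\big((\mu+\frac d2)v\big)$. With this, (\ref{M2}) and (\ref{M3}) give
$$
d\rho^0(E^{k+1})=u\,d\rho^0(E^k)+du(\mu E^k)+\kappa u^k.
$$
By induction,
\begin{equation}\label{EJ}
d\rho_i^0(E^k)=\sum_{j+l=k-1}du_i(\uu^j\mu E^l)+k\,\kappa_iu_i^{k-1}.
\end{equation}
Formulae (\ref{Etau}) and (\ref{EJ}) prove (\ref{anom}) and (\ref{gam}). For $k=0$ they give $\pal_eG_0=0$.\ep

This proves part 1 of the Main Theorem.

\section{From conical eigenvalues to the obstruction}

Fix a conical eigenvalue $u$. In this section we write $W$, $A$, $\m$, $h_k$, $D$ for $W_u$, $A_u$, $\m_u$, $h_k(u)$, $d_u$. Choose vector fields $a_l,b_l\in\m$ with
$$
E-ue=\sum_la_l\cdot b_l.
$$

All the exponents $\varphi_i$ in this summand equal $u/\h$. Indeed, suppose that $f_i=u+c\,\h^\delta+\dots$ with $0<\delta<1$ and $c\ne0$. By (\ref{M1}), $dc$ vanishes on $\m^2$, and $\pal_ec=0$. So $(1-\delta)c=\pal_Ec=0$, a contradiction.

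Hence no ramification is needed here. We may also assume that no two eigenvalues of $\Lambda$ differ by a nonzero integer. Write sections as columns with respect to the frame $Y$, and put $V^k=\h^k\OO^{n_u}[[\h]]$. Multiplying $Y$ by a power of $\h$, we arrange that $W\subset V^0$ and $W\not\subset V^1$. Let $\mathsf F_k\subset\OO^{n_u}$ consist of the coefficients of $\h^k$ in the elements of $W\cap V^k$.

\begin{lemma}\label{latt}
The matrix $\Lambda$ is a scalar $\Lambda_0$. The image of $W\cap V^k$ in $A=W/\h W$ is $\m^kA$, and $\mathsf F_k/\mathsf F_{k-1}\cong\m^k/\m^{k+1}$.
\end{lemma}
\pf The operator $\h\pal_v=\h\tn_v-du(v)$ preserves $W$ and acts on $A$ as multiplication by $v-du(v)e$. Hence $\pal_e$ and $\pal_{a_l\cdot b_l}-\h\,\pal_{a_l}\pal_{b_l}$ preserve $W$. So does $\tn_E+\tn_\vt=\pal_E+\vt+\Lambda$. Therefore $W$ is preserved by
$$
\mathcal T=\vt+\Lambda+\h\sum_l\pal_{a_l}\pal_{b_l}.
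$$
Define $W^0=W$ and $W^{k+1}=\h W^k+\sum_{v\in\m}\h\pal_vW^k$. Then $W^k\subset V^k$, and the image of $W^k$ in $A$ is $\m^kA$. We have $[\mathcal T,\h]=\h$. Since $\m$ is involutive, $[\mathcal T,\h\pal_v]-\h\pal_v$ for $v\in\m$ is a sum of operators $\h\pal_a\,\h\pal_b$ with $a,b\in\m$.

It follows that $\mathcal T$ preserves $W^1$. It acts on the line bundle $W/W^1$ as multiplication by a function $\Lambda_0$. The constant term of a generator of $W/W^1$ is an eigenvector of $\Lambda$ with eigenvalue $\Lambda_0$, so $\Lambda_0$ is constant. The commutation rules now give, by induction,
\begin{equation}\label{TW}
(\mathcal T-\Lambda_0-k)W^k\subset W^{k+1}.
\end{equation}
Thus $\prod_{i=0}^k(\mathcal T-\Lambda_0-i)$ maps $W$ into $V^{k+1}$. For large $k$ we have $V^k\subset W$, and so $\prod_{i=0}^k(\Lambda+k-\Lambda_0-i)=0$. By our normalization $\Lambda=\Lambda_0$. In particular $\mathcal T-\Lambda_0-k$ maps $V^k$ into $V^{k+1}$.

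Let $s\in W^j\cap V^k$ with $j<k$. For large $l$, the section $\prod_{i=k}^l(\mathcal T-\Lambda_0-i)\,s$ lies in $V^{l+1}\subset\h^{j+1}W\subset W^{j+1}$. By (\ref{TW}) it is congruent to a nonzero multiple of $s$ modulo $W^{j+1}$. So $s\in W^{j+1}$, and we conclude that $W\cap V^k=W^k$. Finally, $W^k\cap\h W=\h W^{k-1}$, so that
$$
\mathsf F_k/\mathsf F_{k-1}=W^k/(W^{k+1}+\h W^{k-1})\cong\m^k/\m^{k+1}.
$$
\ep

Since $\Lambda$ is a scalar, we may still multiply $Y$ by a constant matrix. We take a generic one.

\begin{cor}\label{val}
For this choice of $Y$, the constant (\ref{gam}) equals
$$
\gamma_u=\frac14\sum_kh_k\Big(k-\frac D2\Big)^2-\frac{n_uD}{48}.
$$
\end{cor}
\pf By Lemma \ref{latt}, the elementary divisors of $W$ in $V^0$ are $\h^k$ with multiplicity $h_k$. So $-K_i$ takes the value $k$ exactly $h_k$ times.

The component of $e$ in $W$ generates $W/W^1$, so its constant term spans $\mathsf F_0$. In a generic basis all coordinates of this vector are nonzero. Hence $\nu_+=0$.

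If $s$ is a vector of a generic constant basis, then $s\notin\mathsf F_{D-1}$. So $\h^Ds$ lies in $W$ and has a nonzero image in $\m^DA$. This ideal is the socle of the local Frobenius algebra $A$. It is one-dimensional and pairs nontrivially with $e$. Hence $\nu_-=-D$. By (\ref{lk}), $\lambda_i=-D/2$ and $\kappa_i=D/2$.\ep

We must show that this constant cannot be changed by another choice of the $G$-function. For this we introduce graded coordinates, by the Birkhoff factorization familiar from the theory of primitive forms and of semi-infinite Hodge structures \cite{He,Ba}.

Fix a base point $t_0$. Choose a constant basis $\ve_0,\dots,\ve_{n_u-1}$ and degrees $k_i$, with $k_0=0$, such that $\mathsf F_k(t_0)$ is spanned by the $\ve_i$ with $k_i\le k$. Let $\mathcal H_-$ be the $\OO$-span of the monomials $\h^j\ve_i$ with $j<k_i$. Near $t_0$ it is complementary to $W$ in $\OO^{n_u}((\h))$. So there are unique sections
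$$
\psi_i\in W\cap(\h^{k_i}\ve_i+\mathcal H_-).
$$
They form a basis of $W$ over $\OO[[\h]]$, and of $W\cap\h\mathcal H_-$ over $\OO$. For $i\ne0$ let $x^i$ be the coefficient of $\h^{k_i-1}\ve_i$ in $\psi_0$.

\begin{lemma}\label{coord}
The functions $u,x^i$ are coordinates on the factor $M_u$. The component of $E$ along $M_u$ is $u\,\pal_u+N$, where
$$
N=\sum_i(1-k_i)\,x^i\pal_i,\qquad\pal_i=\pal/\pal x^i.
$$
For $k\ge1$, the fields $\pal_i$ with $k_i\ge k$ span $\m^kA$. If $\pal_i\cdot\pal_j=\sum_lc_{ij}^l\pal_l$, then $\h\,\pal_i\psi_j=\sum_lc_{ij}^l\psi_l$, and $\pal_mc_{ij}^l$ is symmetric in $i,j,m$.
\end{lemma}
\pf The section $(\pal_E+\vt-k_i)\psi_i$ lies in $W\cap\mathcal H_-=0$. This gives $\pal_Ex^i=(1-k_i)x^i$. The section $\h\,\pal_v\psi_j$ lies in $W\cap\h\mathcal H_-$. So it is a combination of the $\psi_l$ with coefficients independent of $\h$, and it is determined by its image in $A$. In particular, the $\psi_j$ are constant along $e$ and along the other factors of $M$. Also $\h\,\pal_v\psi_0=\sum_i\pal_vx^i\,\psi_i$.

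A leading term of $\psi_i$ of order $j<k_i$ would lie both in $\mathsf F_j$ and in the span of the $\ve_l$ with $k_l>j$, which is impossible. So $\psi_i\in V^{k_i}$. By Lemma \ref{latt} and a count of dimensions, the images of the $\psi_i$ with $k_i\ge k$ form a basis of $\m^kA$. The image of $\psi_0$ is then invertible in $A$. Hence the $dx^i$ are independent on $\m A$, and the dual fields satisfy $\pal_i\cdot\psi_0=\psi_i$ in $A$. This proves all the claims except the last one. That one is the compatibility condition of the system $\h\,\pal_i\psi_j=\sum c_{ij}^l\psi_l$.\ep

\begin{lemma}\label{poly}
Let $\Gamma$ be a holomorphic function, or a formal power series at $t_0$, with $\DD d\Gamma=0$. Then its restriction to the hypersurface $u=\mathrm{const}$ in $M_u$ is a polynomial in the variables $x^i$ with $k_i\ge2$.
\end{lemma}
\pf The tangent spaces of this hypersurface are closed under multiplication, so $\DD$ restricts to it. By the {\it weight} we mean the eigenvalue of $N$. The weight of $\pal_i$ is $k_i-1$. The weight of $c_{ij}^l$ is $k_i+k_j-k_l$, and it is nonpositive when $c_{ij}^l\ne0$.

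Let $\RR$ be the algebra of meromorphic germs generated by the $c_{ij}^l$ and by their derivatives in the variables of degree $k_i=1$, with the nonzero elements of weight zero inverted. It is graded by nonpositive weights, and its weight zero part $\RR_0$ is a field.

We first show that $\RR$ is stable under all the $\pal_i$. Differentiate $C_aC_b=C_{a\cdot b}$ along a coordinate field $x$ and use the symmetry of $\pal_mc_{ij}^l$. This gives an identity of matrices in the coordinate frame,
$$
\pal_{a\cdot b}C_x=(\pal_aC_x)C_b+C_a\,\pal_bC_x-C_{(\pal_aC_x)b},
$$
which is tensorial in $a$ and $b$. So the vector fields with coefficients in $\RR$ that map all the $c_{ij}^l$ into $\RR$ form an $\RR$-module closed under multiplication. It contains the $\pal_i$ with $k_i=1$. Their $k$-fold products span the fields of degree $k$ over $\RR_0$, modulo higher degrees. So the module contains all the $\pal_i$. Since the $\pal_i$ commute, they preserve $\RR$.

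Polarize the equation $\DD d\Gamma(a)=0$ in $a$ and substitute coordinate fields. We get weight homogeneous operators with coefficients in $\RR$ that kill $\Gamma$. Their principal symbols are the polarizations of
$$
q_a(\xi)=3\,\xi(a^2)^2-4\,\xi(a)\,\xi(a^3).
$$
Modulo coefficients of negative weight, these are the same quadrics for the graded algebra $\bigoplus_{k\ge1}\m^k/\m^{k+1}$ over $\RR_0$.

We claim that a common zero $\xi$ of the reduced quadrics, over the algebraic closure of $\RR_0$, vanishes in degrees $\ge2$. Otherwise let $j\ge2$ be the highest degree in which $\xi\ne0$. The algebra is generated in degree one, so $\xi(x^j)\ne0$ for some $x$ of degree one. For $a=x+\ve x^{j-1}$, the coefficient of $\ve^2$ in $q_a(\xi)$ is $12\,\xi(x^j)^2$ if $j>2$, and $18\,\xi(x^j)^2$ if $j=2$. This is a contradiction.

By the Nullstellensatz there is a number $w_0$ such that every monomial in $\xi$ of weight at least $w_0$ lies in the ideal of the reduced quadrics. Consider a symbol over $\RR$ of fixed order and of weight at least $w_0$. All its monomials have weight at least $w_0$. So, modulo the unreduced quadrics, each term can be replaced by terms whose coefficients have strictly smaller weight. This process stops, because monomials of a fixed order have bounded weight. Hence the symbol lies in the ideal generated by the $q_a$.

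By induction on the order, every differential operator over $\RR$ of weight at least $w_0$ kills $\Gamma$. In particular, all sufficiently high derivatives of $\Gamma$ in the variables of degree $\ge2$ vanish.\ep

We can now prove part 2 of the Main Theorem. Construct $G_0$ with the frames of Corollary \ref{val} for all conical eigenvalues. Then (\ref{LW}) says exactly that $\gamma_u=0$ for every conical $u$.

If (\ref{LW}) holds, put $G=G_0-\sum\gamma_u\Gamma_u$, the sum being taken over the nonconical eigenvalues. By Lemma \ref{noncon} this is a $G$-function with $\pal_{E^k}G=\GG_k$ for all $k$. By Proposition \ref{red} it satisfies the constraints.

Conversely, let $G$ be a holomorphic or formal $G$-function satisfying the constraints, and put $\Gamma=G_0-G$. Then $\DD d\Gamma=0$. By (\ref{anom}), for any polynomial $q$,
$$
d\Gamma\big(q(E)\big)=\sum_u\gamma_u\,q'(u).
$$
Let $u$ be conical. At a given point choose $q(x)$ congruent to $x-u$ modulo $(x-u)^{n+1}$ and vanishing to order $n+1$ at the other eigenvalues. Then $q(E)=N$, so $\pal_N\Gamma=\gamma_u$. By Lemma \ref{poly}, the left side is a polynomial in the variables of degree $\ge2$, and by the form of $N$ it has no constant term. So $\gamma_u=0$, and part 2 is proved.

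\section{From genus one to all genera}

The genus one primary potential of a cohomological field theory (CohFT) with unit is a formal $G$-function. So (\ref{LW}) is necessary in part 3. Assume now that all eigenvalues are conical and satisfy (\ref{LW}). We follow Givental's proof for the semisimple case \cite{Gi1}, with new building blocks in addition to the theory of a point.

We use three standard facts; see \cite{Gi1,Gi2,GZ} and \cite[Sect.~2]{PPZ}. Put $z=-\h$.

(i) The Virasoro constraints for a CohFT over a Frobenius manifold are equivalent, genus by genus, to constraints for its ancestor potential at $t_0$. The ancestor operators obey the Virasoro commutation relations. Up to additive constants they are the quantizations of $\big(z(\tn_\vt+\frac32)\big)^{m+1}z^{-1}$.

(ii) The Lagrangian cone of the genus zero ancestor potential at $t_0$ is the union of the spaces $z\,T_tM[[z]]$, transported to $t_0$ by $\tn$.

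(iii) Let $R(z)$ be a power series with $R^*(-z)R(z)=1$, mapping the state space of a CohFT with unit $e'$ to a space with a marked vector $e$. Translation by $z(e'-R^{-1}e)$ followed by the action of $R$ gives a CohFT with unit $e$, provided that the sums defining the translation are finite. This operation acts on cones by $R$ and on ancestor potentials by the quantization of $R$.

\medskip
{\it Splitting the connection.} The pairing $(s,s')=\langle s(-\h),s'(\h)\rangle$ is flat for $\tn$. Hence different summands $W_u$ are orthogonal, and each is a self-dual lattice. In the frame $Y$ of Sect.~4 the pairing on $W_u$ is $\h^{2\Lambda_0}Q$, with a constant symmetric or antisymmetric form $Q$. The inclusions $V^D\subset W_u\subset V^0$ are sharp. By self-duality, $2\Lambda_0=-D$ and $\mathsf F_k^\perp=\mathsf F_{D-1-k}$.

So the basis $\ve_i$ can be chosen with $Q(\ve_i,\ve_j)=0$ unless $k_i+k_j=D$. Then $(\psi_i,\psi_j)$ is regular and contains no positive powers of $\h$, and it equals the constant $\pm Q(\ve_i,\ve_j)$. Take this matrix as a metric in the coordinates $x^0=u,x^1,x^2,\dots$. By Lemma \ref{coord} we get a Frobenius manifold $M'_u$ of charge $D$, with $\mu=\diag(k_i-D/2)$.

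Let $M'=\prod M'_u$. The map $R(t,\h):\pal_i\mapsto\psi_i$ identifies $TM'[[\h]]$ with $TM[[\h]]$, together with the pairings and the deformed connections. We scale each $\ve_0$ so that the image of $\psi_0$ in $A_u/\m_uA_u$ equals $1$ at $t_0$.

\medskip
{\it The building blocks.} If $n_u=1$, we take for $\Omega^u$ the rescaled theory of a point. It satisfies the Virasoro constraints by \cite{Ko}. Let $n_u>1$. Let $\Omega^u_{0,l}$ be the genus zero CohFT of $M'_u$ at $t_0$ \cite{Man}. As in the Gromov--Witten theory of a K3 surface, put
$$
\Omega^u_{1,l}(a_1,\dots,a_l)=n_u\prod_jdu(a_j)\in H^0(\overline{\mathcal M}_{1,l}),\qquad\Omega^u_{g,l}=0\quad(g\ge2).
$$
We check the gluing axioms. By the proof of Lemma \ref{poly}, the derivatives of the structure constants have nonpositive weights. So a genus zero correlator of $\pal_{i_1},\dots,\pal_{i_l}$ vanishes unless $\sum_j(k_{i_j}-1)\le D-3$. The boundary strata span the homology of $\overline{\mathcal M}_{0,l}$. Adding these inequalities over the vertices of a tree, we find that
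\begin{equation}\label{deg}
\Omega^u_{0,l}(\pal_{i_1},\dots,\pal_{i_l})\ \text{ vanishes in complex degrees less than }\ \sum_jk_{i_j}-D.
\end{equation}
Let $\sigma$ be the gradient of $u$. It has degree $D$, and $du(\sigma)=0$. In genus one the axioms say that
$$
\sum_i\Omega^u_{0,l+2}(a_1,\dots,a_l,\pal_i,\pal^i)=n_u\prod_jdu(a_j),\qquad
\Omega^u_{0,l+1}(a_1,\dots,a_l,\sigma)=\prod_jdu(a_j),
$$
where $\pal^i$ is the dual basis. Both formulae are clear for three marked points. If all $a_j\in\m_u$, both sides vanish, by (\ref{deg}) and the dimension of the moduli space. The other cases follow from the unit axiom. In genus $\ge2$ the axioms reduce to $du(\sigma)=0$. So $\Omega^u$ is a CohFT.

Its genus zero constraints hold by \cite{DZ2}. Its $G$-function is zero. On $M'_u$ the operator $\uu-u$ raises degrees, so $\GG_k=-k\gamma_uu^{k-1}$, with $\gamma_u$ as in Corollary \ref{val}. This vanishes by (\ref{LW}), and the genus one constraints hold.

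In the ancestor constraints of genus $\ge2$, the only terms that can be nonzero come from the second order part of the operator applied to the genus one potential. This potential depends only on the $du$-components of the variables. So each such term contains a factor $du(Z\sigma)$, where $Z$ is a polynomial in $\uu$ and $\mu$. This factor is zero, because $\sigma$ is an eigenvector of both operators. Hence $\Omega^u$ satisfies all the Virasoro constraints.

\medskip
{\it Assembling the blocks.} Apply (iii) to $\bigoplus\Omega^u$ and $R=R(t_0,-z)$. By our scaling, the coefficient of $z$ in the translation is nilpotent. Each insertion of this term either gives zero or, by (\ref{deg}), raises the lower bound for the degree by at least two. So the translation is given by finite sums, and we get a CohFT $\Omega$.

The map $R$ intertwines the connections and the lattices. By (ii) it maps the cone of $M'$ to the cone of $M$, so the genus zero part of $\Omega$ is the germ of $M$ at $t_0$. By (i), the quantization of $R$ conjugates the ancestor operators of $M'$ into those of $M$, up to additive constants. These constants vanish, because both families obey the Virasoro relations and each $L_m$, $m\ge-1$, is a multiple of a commutator. So $\Omega$ satisfies the Virasoro constraints in all genera. This completes the proof of the Main Theorem.

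\section{Concluding remarks}

\noindent 1. Suppose that $M$ is {\it regular} in the sense of \cite{DH}, that is, $\uu$ has one Jordan block for each eigenvalue at every point. Then $E$ generates $T_tM$, only the simple eigenvalues are conical, and (\ref{LW}) holds. The fields $e,E,\dots,E^{n-1}$ form a frame. So the equations $\omega(E^k)=\GG_k$, $k<n$, define a holomorphic 1-form on all of $M$. By the Main Theorem and continuity this form is closed, and its primitives satisfy Getzler's equation and all the genus one constraints. Thus the method of \cite[Remark 4.3]{DZ2} for computing $G$ applies everywhere on a regular Frobenius manifold.

In general one cannot avoid passing to a dense open subset. Already for generically semisimple manifolds $G$ may have logarithmic singularities on the caustic \cite{He}.

\medskip
\noindent 2. Condition (\ref{LW}) measures the compatibility of two systems of equations, and it is not detected by either system alone.

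\smallskip
\noindent{\bf Example 6.1.} For $n\ge3$ take
$$
F=\frac12(t^1)^2t^n+\frac12t^1\sum_{i=2}^{n-1}(t^i)^2,\qquad E=t^1\pal_1-t^n\pal_n,\qquad d=2.
$$
Getzler's equation is solved by $G=0$. The genus one Virasoro constraints are solved by $G=\frac{12-n}{24}\log t^n$. The only eigenvalue $u=t^1$ is conical, with Hilbert function $(1,n-2,1)$. So a common solution exists only for $n=12$. This case is the quantum cohomology of an Enriques surface.

\medskip
\noindent 3. Nonconical eigenvalues give no obstruction in genus one, but they can give one in genus two.

\smallskip
\noindent{\bf Example 6.2.} Take $F=\frac12(t^1)^2t^2$ and $E=t^1\pal_1+(1-d)t^2\pal_2$ with $d\ne1$. The only eigenvalue is not conical. The genus one constraints give
$$
G=c\log t^2,\qquad c=\frac{d(1-3d)}{24(1-d)}.
$$
Consider the Belorousski--Pandharipande equation \cite{BP}, in the form of \cite[Sect.~2]{L2}, with all three arguments equal to $\pal_2$. Since $\pal_2\cdot\pal_2=0$ and $F$ is cubic, the genus two terms drop out. What is left is
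$$
5G''''+144\,G'G'''-216\,(G'')^2=0,
$$
where primes denote derivatives in $t^2$. This forces $c=0$ or $c=5/12$, that is, $d\in\{0,\frac13,\frac53,2\}$. For all other $d\ne1$, no CohFT over this manifold satisfies the Virasoro constraints. A criterion in all genera in the presence of nonconical eigenvalues remains to be found.

\end{document}
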